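# Explicit Einstein–Weyl structures with eight essential functions, and why eight is the maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for three-dimensional Lorentzian Einstein–Weyl structures containing fifteen arbitrary functions of one coordinate. Exactly eight of them are essential. The formula includes the nine-function family of Merker and Nurowski, which we show is hyper-CR and has at most four essential functions. We then prove that eight is optimal: no analytic formula in arbitrary functions of one coordinate has more, even if derivatives, quadratures and solutions of auxiliary ODEs are allowed.

## 1. Introduction and results

A Weyl structure is a pair $(g,A)$ modulo $(g,A)\sim(e^{2\varphi}g,A+d\varphi)$. It determines a torsion-free connection with $\nabla g=2A\otimes g$. It is *Einstein–Weyl* if the symmetrized Ricci tensor of $\nabla$ is proportional to $g$. We work locally, in dimension three and Lorentzian signature.

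**Previous results.** The general solution depends on four functions of two variables [1] and is governed by the Manakov–Santini system [3]. The best studied subclasses are the hyper-CR [4], dKP [5] and Toda [11] structures. Explicit families with one or two arbitrary functions of one variable appear, for example, in [5, 7]. The largest explicit family we know of is that of Merker and Nurowski [9, Theorem 1.4], which contains nine arbitrary functions of one coordinate.

Functions in a formula can often be removed by changing coordinates. To compare families we therefore need an invariant count.

**Definition.** A *formula* consists of finitely many analytic vector fields $v_0,v_1,\dots$ on an open subset $B$ of a Euclidean space, and analytic functions $g_{ij}(x,y,b)$, $A_i(x,y,b)$ on a connected open subset of $\mathbb R^2\times B$. We require that, for arbitrary functions $u_i(t)$, substituting any solution of
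$$\dot b=v_0(b)+\sum_i u_i(t)v_i(b)$$
gives an Einstein–Weyl structure in the coordinates $(x,y,t)$.

Taking $b=(t,f,\dot f,\dots,f^{(k)})$ and $u=f^{(k+1)}$ covers every analytic expression in arbitrary functions $f(t)$ and their derivatives. Quadratures and auxiliary ODEs in $t$ are covered too.

Choose a member of the family, a point on $t=0$, and a basis of the tangent space there. In the resulting normal coordinates of $\nabla$, normalize $\det g=-1$ and take the $N$-jet of $(g,A)$ at the origin. This defines an analytic map $J_N$ of the point, the basis, $b(0)$, and the first $N+O(1)$ derivatives of $u$ at $0$. Let $d_N$ be its maximal rank. The **number of essential functions** is
$$e=\limsup_{N\to\infty}d_N/N .$$
It is the growth rate of the number of independent differential invariants on the family.

**Theorem A.** *Let $P,Q$ be polynomials of degree at most two in $(p,q)$, and let $R$ be a homogeneous quadratic polynomial. Let their fifteen coefficients be arbitrary smooth functions of $t$. Define $c_0,c_1,c_2$ by*
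$$c=c_0+c_1\lambda+c_2\lambda^2=(yP-Q-xR)\big|_{p=\lambda,\ q=x+\lambda y}. \tag{1}$$
*Wherever $c_2\ne0$, the following pair is a Lorentzian Einstein–Weyl structure:*
$$\begin{aligned}
g&=(dy+c_1dt)^2-4c_2\,dt\,(dx+c_0dt),\\
A&=\frac{2c_{2,x}}{c_2}(dx+c_0dt)+\frac{2c_{2,y}-c_{1,x}}{2c_2}(dy+c_1dt)-c_{1,y}\,dt .
\end{aligned}\tag{2}$$
*Every member of the Merker–Nurowski family is hyper-CR and is locally isomorphic to one of these structures. Their family has $e\le4$.*

**Theorem B.** *In Theorem A take*
$$P=q^2+f_1pq+f_2p+f_3q+f_4,\qquad Q=p^2+f_5pq+f_6p+f_7q+f_8,\qquad R=pq,$$
*so that*
$$\begin{aligned}
c_0&=x^2y+f_3xy+f_4y-f_7x-f_8,\\
c_1&=2xy^2-x^2+f_1xy+f_3y^2-f_5x+(f_2-f_7)y-f_6,\\
c_2&=y^3+f_1y^2-f_5y-1-xy.
\end{aligned}\tag{3}$$
*This family has $e=8$. Every member has $dA\not\equiv0$. No member is hyper-CR on any open set, so none is locally isomorphic to a Merker–Nurowski structure. A generic member has no infinitesimal symmetry, is not conformally flat, and is neither dKP nor Toda.*

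Here "generic" means that a certain nonzero polynomial in the $f_i$ and their derivatives does not vanish.

**Theorem C.** *Every formula has $e\le8$.*

Theorem C concerns functions of one common coordinate. It does not restrict the implicit solutions obtained from hydrodynamic reductions or nonlinear Riemann problems [6, 8].

## 2. Weyl structures with a null foliation

The bundle of null planes carries a rank-two distribution $\mathcal D$, whose value at a plane is the $\nabla$-horizontal lift of that plane. We use Cartan's theorem [1] in its Lax form [5]: *a Weyl structure is Einstein–Weyl if and only if $\mathcal D$ is integrable.* The leaves then project to the totally geodesic null surfaces. The structure is *hyper-CR* if $\mathcal D$ has a first integral that is a projective coordinate on each fibre [4].

Suppose the surfaces $t=\mathrm{const}$ are null, and choose $x,y$ so that $\partial_x$ is their null direction. Up to scale, the null covectors other than $dt$ are
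$$\omega=dx+\lambda\,dy+c\,dt=e^0+\lambda e^1+\lambda^2e^2,$$
where $c=c_0+c_1\lambda+c_2\lambda^2$ and $c_2\ne0$. The metric can be rescaled to $g=(e^1)^2-4e^0e^2$, which is the metric in (2).

Write $A_c$ for the one-form in (2). Every one-form can be written uniquely as
$$A=A_c-2n_2e^0+n_1e^1-2n_0e^2 .$$
Put $n=n_0+n_1\lambda+n_2\lambda^2$ and $D=\partial_y-\lambda\partial_x$. The following lemma extends a Lax pair of [3], where $c_2=1$.

**Lemma 1.** *For arbitrary $c_i$ and $n_i$ with $c_2\neq0$, the distribution $\mathcal D$ is spanned by*
$$L=D+n\partial_\lambda,\qquad M=\partial_t-c\,\partial_x+m\,\partial_\lambda,\qquad m=Lc .$$
*In particular, the Einstein–Weyl condition is $[L,M]=0$.*

*Proof.* Put
$$\chi=n_\lambda-\frac{c_{2,x}}{c_2}\lambda+\frac{2c_{2,y}-c_{1,x}}{4c_2},\qquad \Gamma=n\,dy+m\,dt-\chi\omega .$$
The cubic terms cancel, so $\Gamma$ is quadratic in $\lambda$. Define a connection on the coframe $e^i$ by
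$$\nabla\omega=(\Gamma_\lambda+A)\otimes\omega-\Gamma\otimes\omega_\lambda . \tag{4}$$
The $\Gamma$-terms give the standard action of $\mathfrak{sl}_2$ on quadratics, which preserves the discriminant. Hence $\nabla g=2A\otimes g$.

We have
$$m_\lambda+c_x=c_{1,y}+(2c_{2,y}-c_{1,x})\lambda-2c_{2,x}\lambda^2+n_\lambda c_\lambda+2nc_2 .$$
Comparing the coefficients of $dx$, $dy$ and $dt$ now gives
$$A+n_\lambda dy+(m_\lambda+c_x)dt-2\chi\omega_\lambda=(2c_{2,x}/c_2-2n_2)\,\omega. \tag{5}$$
Thus $\Gamma_\lambda+A=\chi\omega_\lambda-c_xdt$ modulo $\omega$. At fixed $\lambda$ it follows that
$$(\Gamma_\lambda+A)\wedge\omega-\Gamma\wedge\omega_\lambda=c_x\,\omega\wedge dt+(m-nc_\lambda)\,dy\wedge dt=d\omega .$$
So (4) is torsion-free and is the Weyl connection. By (4), $\mathcal D$ is the common kernel of $\omega$ and $d\lambda-\Gamma$, which is spanned by $L$ and $M$. ∎

The distribution $\mathcal D$ over any interval of $\lambda$ determines $c$ and $n$. Consequently, *a fibre-preserving local diffeomorphism carrying one such distribution to another covers an isomorphism of Weyl structures.*

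## 3. Proof of Theorem A

Consider the time-dependent planar vector field
$$V=(P+pR)\partial_p+(Q+qR)\partial_q. \tag{6}$$
Take $n=0$ and use the coordinates $(p,q,y,t)$, with $p=\lambda$ and $q=x+\lambda y$. In these coordinates $D$ becomes $\partial_y$. Equation (1) says $c=yV^p-V^q$, so $m=V^p$. Hence $Mp=V^p$ and $Mq=-c+ym=V^q$, that is,
$$L=\partial_y,\qquad M=\partial_t+V .$$
These fields commute, so (2) is Einstein–Weyl by Lemma 1.

**Gauge transformations.** The pair $(x,y)$ labels the line $q=x+py$. A time-dependent projective transformation of the $(p,q)$-plane acts on these lines and on $\partial_t+V$, and so gives an isomorphism of the corresponding structures. In particular, the class (6) is preserved by
$$\tilde p=\alpha p+\beta q+s_1,\qquad \tilde q=\gamma p+\delta q+s_2,\qquad \tilde t=\tau(t),$$
where the coefficients depend on $t$. The induced isomorphism, which we call a *gauge transformation*, is
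$$\tilde y=\frac{\gamma+\delta y}{\alpha+\beta y},\qquad \tilde x=(\delta-\beta\tilde y)x+s_2-s_1\tilde y,\qquad \tilde t=\tau(t). \tag{7}$$

**The Merker–Nurowski family.** In the notation of [9, Section 5], the totally geodesic null surfaces come from the leaves of $\theta^1=\theta^2=0$, that is, of $dp=dz-p\,dx-F\,dy=0$. Rename their coordinates $(z,-x,y)$ as $(x,y,t)$. The system becomes
$$dp=0,\qquad dq=F\,dt,\qquad F=G/\ell,$$
where $G$ is quadratic and $\ell$ is affine in $(p,q)$, with coefficients depending on $t$.

The null covector $\ell\,(dx+p\,dy-F\,dt)$ is quadratic in $p$. The first integral $p$ is therefore a projective fibre coordinate, and the structure is hyper-CR.

In homogeneous coordinates $[X_0:X_1:X_2]=[1:p:q]$, the fields (6) are exactly the projections of the fields $X_0^{-1}\sum Q_i\partial_{X_i}$ with $Q_i$ quadratic forms. The field $F\partial_q$ has the same form, with the homogenization of $\ell$ in place of $X_0$. A linear change of the $X_i$ turns this denominator into $X_0$. Its time dependence only adds a linear vector field. This proves the inclusion.

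To count the functions we may restrict to an open set of data, and assume $\ell_q\ne0$. Taking $k(t)\ell$ as the new $q$ gives
$$F=h_0q+h_1p+h_2+(h_3p^2+h_4p+h_5)/q .$$
A suitable $k$ makes $h_0=0$. Generically $h_5\neq0$, and a reparametrization of $t$ makes $h_5=1$. Four functions remain, so $d_N\le4N+O(1)$. ∎

## 4. Proof of Theorem B

Write $c_2=a-xy$, where $a=y^3+f_1y^2-f_5y-1$.

### 4.1 All eight functions are essential

Clearly $e\le8$. For the converse, fix data for $J_N$ with $N$ large, and take nearby data with the same image. Denote the two structures by $W$ and $\tilde W$.

Normal coordinates give a local diffeomorphism $\Phi=(\tilde x,\tilde y,\tilde t)$, close to the identity together with its derivatives, such that $\Phi^*\tilde W\equiv W$. In this subsection, $\equiv$ means equality to order $N-C$ at the base point. The constant $C$ may increase from line to line but does not depend on $N$. We show that $\tilde f_i\equiv f_i$.

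**Step 1: $\Phi$ preserves the foliation.** Consider a graph $t=T(x,y)$ with small $dT$, in a Weyl structure close to $W$. The restriction of $\mathcal D$ to the part of the bundle over the graph defines an ODE $x''=H(y,x,x')$ for small slopes $x'=dx/dy$. The function $H$ depends smoothly on the slope, the 2-jet of $T$ and the 1-jet of the structure.

The leaves $t=\mathrm{const}$ of $W$ are null, and on them the ODE is $x''=0$. Hence the level surfaces of $\tilde t$ are null for $\Phi^*\tilde W$, and their ODEs are point equivalent to $x''=0$. By the Lie–Tresse criterion [10, Chapter 12], any such ODE satisfies
$$I:=\frac{d^2H_{ss}}{dy^2}-4\frac{dH_{xs}}{dy}-H_s\frac{dH_{ss}}{dy}+4H_sH_{xs}-3H_xH_{ss}+6H_{xx}=0,\qquad s=x'.$$

Let $w$ be the vector of derivatives of $T$ of orders $1$ to $6$ at a point. Let $\mathcal E=0$ be the system for $w$ consisting of:

- the condition that the graph is null, with its $(x,y)$-derivatives of order at most $5$;
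- the equations $I=I_s=0$ at $s=0$, with their $(x,y)$-derivatives of order at most $2$.

This system depends smoothly on a jet of the structure of fixed order.

*Claim: for $W$, the derivative $\partial\mathcal E/\partial w$ at $w=0$ is injective.*

Put $T=t_0+\varepsilon\phi$, with $\phi$ a polynomial of degree at most $6$. The linearized null conditions give $\phi=\phi(y)$. On the graph, $\mathcal D$ gives $x'=-\lambda-\varepsilon\phi'c$ and $\lambda'=\varepsilon\phi'Dc$. Since $D^2c=0$,
$$H=-\varepsilon D^2(\phi c)\big|_{\lambda=-x'}+O(\varepsilon^2).$$

The linear part of $I$ is $D^2H_{\lambda\lambda}+4DH_{x\lambda}+6H_{xx}$. Using $[\partial_\lambda,D]=-\partial_x$, one finds that it sends $H=D^2h$ to $D^4h_{\lambda\lambda}$. The linearization of $I$ is therefore $-2$ times
$$D^4(\phi c_2)=(a\phi)^{(4)}-x(y\phi)^{(4)}+4\lambda(y\phi)^{(3)} .$$
So at the point in question, with coordinate $y_0$, the linearized system gives
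$$(y\phi)^{(j)}=0\ \ (j=3,4,5),\qquad (a\phi)^{(j)}=0\ \ (j=4,5),\qquad \partial_y^6(c_2\phi)=0 .$$

Thus, modulo $(y-y_0)^6$, the product $y\phi$ equals a polynomial $h_2$ of degree at most $2$, and $a\phi$ equals a polynomial $h_3$ of degree at most $3$. The polynomial $yh_3-ah_2$ has degree at most $5$ and is divisible by $(y-y_0)^6$, so it is zero.

Since $y$ and $a$ are coprime, $(h_2,h_3)$ is a constant multiple of $(y,a)$. Hence $\phi$ is constant modulo $(y-y_0)^6$. The last equation and $c_2\ne0$ give $\phi^{(6)}=0$. This proves the claim.

Now let $w(z)$ be the jet of the level surface of $\tilde t$ through the point $z$. It is small, and
$$\mathcal E(W,z,0)=0,\qquad \mathcal E(\Phi^*\tilde W,z,w(z))=0 .$$
By the claim,
$$|w(z)|\le\mathrm{const}\cdot\big|\mathcal E(W,z,w(z))-\mathcal E(\Phi^*\tilde W,z,w(z))\big| .$$
Hence $w\equiv0$, and $\tilde t\equiv\tau(t)$ for some function $\tau$.

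**Step 2: $\Phi$ is a gauge transformation.** To the order considered, $\Phi$ preserves the null direction of each leaf and the equation $x''=0$. Thus
$$\tilde y_x\equiv0,\qquad \tilde x_{xx}\equiv0,\qquad 2\tilde y_y\tilde x_{xy}\equiv\tilde y_{yy}\tilde x_x,\qquad \tilde y_y\tilde x_{yy}\equiv\tilde y_{yy}\tilde x_y .$$
Integration gives functions $k_i(t)$ with
$$\tilde x\equiv(k_1\tilde y+k_2)x+k_3\tilde y+k_4,\qquad \tilde y_y\equiv k_5(k_1\tilde y+k_2)^2 .$$
The exact solutions of these equations are the maps (7), with
$$(k_1,\dots,k_5)=\big(-\beta,\ \delta,\ -s_1,\ s_2,\ (\alpha\delta-\beta\gamma)^{-1}\big).$$
The remaining parameter in (7) fixes the initial value of $\tilde y$. So $\Phi$ agrees with a gauge transformation to order $N-C$.

**Step 3: the gauge is fixed.** The conformal class determines $c$, and $c$ determines $V$ by $V^p=Dc$ and $V^q=yDc-c$. Hence this gauge transformation carries $V$ to $\tilde V$, to order $N-C$ in $t$.

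The cubic terms force $\beta\equiv\gamma\equiv0$, because the transformation is close to the identity. The absence of $p^2\partial_p$ and $q^2\partial_q$ forces $s_1\equiv s_2\equiv0$. The three coefficients equal to $1$ give
$$\alpha\delta\dot\tau\equiv\delta^2\dot\tau/\alpha\equiv\alpha^2\dot\tau/\delta\equiv1 .$$
So $\alpha\equiv\delta\equiv\dot\tau\equiv1$. Since $\tau(0)=0$, we get $\tilde f_i\equiv f_i$.

Near a point of maximal rank, the level sets of $J_N$ therefore have codimension at least $8(N-C)$. Hence $e=8$.

The same three steps, with exact equalities, show that a local automorphism close to the identity is a translation in $t$ preserving every $f_i$. In particular, there is no infinitesimal symmetry where $\dot f_1\ne0$.

### 4.2 No member is hyper-CR

Suppose $\mu$ is a first integral of $\mathcal D$ that is a Möbius function of $\lambda$. Work near $\lambda=\infty$ and a point with $y\neq0$. After a constant Möbius transformation, $\mu$ is finite there. Put
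$$\eta=1/p,\qquad \theta=q/p=y+x\eta .$$
Since $L\mu=0$, we have $\mu=\mu(\theta,\eta,t)$, smooth across $\eta=0$.

At $\eta=0$ the field $\eta V$ equals $-a(\theta)\partial_\theta-\theta\partial_\eta$. So $\mu_t+V\mu=0$ gives $a(\theta)\mu_\theta+\theta\mu_\eta=0$ there. Since $(\mu_\theta,\mu_\eta)\ne0$, we obtain $\mu_\theta\neq0$ and
$$\mu_\eta/\mu_\theta=-a(\theta)/\theta\qquad\text{at }\eta=0. \tag{8}$$

The Möbius condition is $2\mu'\mu'''=3(\mu'')^2$, where the prime denotes $\partial_\eta+x\partial_\theta$. This is a polynomial identity in $x$. Its $x^4$ coefficient says that $\mu$ is a Möbius function of $\theta$ for each $\eta$. Hence $\mu_\eta/\mu_\theta$ is a quadratic polynomial in $\theta$. This contradicts (8), because $a(0)=-1$.

### 4.3 A generic member is neither dKP nor Toda

These two classes have the forms
$$g=dy^2-4\,dx\,dt-4U\,dt^2,\quad A=-2U_xdt,$$
and
$$g=e^Uh\pm dz^2,\quad A=U_zdz,$$
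where $h$ is a flat two-dimensional metric. Taking $X=\partial_x$ and $X=\partial_z$ respectively, both admit a nonzero vector field with
$$\nabla X+\tfrac12A\otimes X=\sigma\,\mathrm{id}$$
for some function $\sigma$. This condition is invariant under $g\mapsto e^{2\varphi}g$, $X\mapsto e^{-\varphi/2}X$.

Suppose a member of (3) has such a field, and put $r=\omega(X)$. By (4) and (5), along $\mathcal D$ we have
$$dr=(\Gamma_\lambda+\tfrac12A)\,r=\tfrac12(m_\lambda-c_x)\,r\,dt=\tfrac12(\operatorname{div}V)\,r\,dt .$$
Thus $Dr=0$. As $r$ is quadratic in $\lambda$, it is a polynomial in $(p,q)$ with homogeneous parts $r_2,r_1,r_0$. It satisfies
$$r_t+Vr=\tfrac12(4pq+f_1q+f_5p+f_2+f_7)\,r. \tag{9}$$

Let $V_2$ be the quadratic part of $V$. The cubic part of (9) is
$$pq\,r_1=V_2r_2-\tfrac12(f_1q+f_5p)r_2 .$$
If $f_1f_5\neq0$, its $p^3$ and $q^3$ coefficients give
$$r_2=\nu(t)\,(2f_1p^2+f_1f_5pq+2f_5q^2).$$
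Then $r_1$ is $\nu$ times an expression in $p,q,f_1,f_5$. If $\nu$ vanishes identically, (9) gives $r=0$, a contradiction.

Where $\nu\neq0$, divide the $p^2$ and $q^2$ coefficients of (9) by $2\nu f_1$ and $2\nu f_5$ respectively, and subtract. The function $\nu$ cancels. The result expresses $2(f_2-f_7)$ as a rational function of $f_1,f_3,f_5,f_6,\dot f_1,\dot f_5$. This relation fails generically.

### 4.4 Curvature

The form $A-2\,d\log|c_2|$ has no $dx$ term. Its $dy$ coefficient is
$$\frac{4x-8y^2-5f_1y+3f_5}{2(a-xy)} .$$
This rational function depends on $x$, as one sees at $y=0$. Hence $dA\not\equiv0$.

On the fifteen-function family, the Cotton tensor is rational in $x$, $y$ and a finite jet of the coefficients. It is not identically zero, because that family contains the conformally non-flat examples of [9].

The linear changes, translations and scalings of Step 3 bring a nonempty open set of fields (6) to the form in Theorem B. It suffices that $R$ be indefinite and that, once $R=pq$, the coefficients of $q^2\partial_p$ and $p^2\partial_q$ be nonzero. So the Cotton tensor is not identically zero on (3). This completes the proof of Theorem B. ∎

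## 5. A lemma on graded Lie algebras

Call a vector field $\lambda^k(\alpha(y)\partial_y+\beta(y)\lambda\partial_\lambda)$ a field of *weight* $k$. Call it *radial* if $\alpha=0$.

**Lemma 2.** *Let $\mathfrak g=\bigoplus_{k\ge1}\mathfrak g_k$ be a Lie algebra of such fields, graded by weight and analytic on a fixed $y$-interval. Suppose that*
$$\sum_{k\le d}\dim\mathfrak g_k\le d^2+O(d). \tag{10}$$
*Let $\rho_k$ be the dimension of the radial subspace of $\mathfrak g_k$, and put $\pi_k=\dim\mathfrak g_k-\rho_k$. If $\pi_1+\rho_2>0$, then either $\dim\mathfrak g_1+\rho_2\le9$, or $\mathfrak g$ consists only of radial fields of weight $2$.*

*Proof.* We have
$$[\gamma\lambda^{l+1}\partial_\lambda,\ \lambda^k(\alpha\partial_y+\beta\lambda\partial_\lambda)]=\lambda^{k+l}\big(k\gamma\alpha\,\partial_y+((k-l)\gamma\beta-\alpha\gamma')\lambda\partial_\lambda\big). \tag{11}$$
If two spaces of analytic functions have dimensions $i,j\ge1$, their products span a space of dimension at least $i+j-1$. This follows by comparing orders of vanishing at a point. Hence, whenever $\rho_l>0$,
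$$\begin{aligned}
\pi_{k+jl}&\ge\pi_k+j(\rho_l-1)&&\text{if }\pi_k>0,\\
\rho_{k+jl}&\ge\rho_k+j(\rho_l-1)&&\text{if }\rho_k>0\text{ and }k>l.
\end{aligned}\tag{12}$$

**Case 1: $\pi_1=0$.** Then $\rho_2>0$.

Suppose $\rho_1>0$. By (12), all $\rho_k$ are positive, and
$$\rho_k\ge(\rho_1-1)k-O(1),\qquad \rho_k\ge\tfrac12(\rho_2-1)k-O(1).$$
By (10), $\rho_1\le3$ and $\rho_2\le5$.

Suppose $\rho_1=0$, so that $\mathfrak g_1=0$. Unless the second alternative holds, some $\pi_k$ is positive, or some $\rho_k$ with $k>2$ is positive. Then $\dim\mathfrak g_{k+2j}\ge j(\rho_2-1)$. The sum in (10) is at least $(\rho_2-1)d^2/8-O(d)$, so $\rho_2\le9$.

**Case 2: $\pi_1>0$.** We first pass to generic initial terms, as in the theory of generic initial ideals. Say that
$$\lambda^ky^j(\alpha\,y\partial_y+\beta\,\lambda\partial_\lambda),\qquad \alpha,\beta\text{ constant}, \tag{13}$$
has *bidegree* $(k,j)$.

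For each $k$ and $j$, consider the subspace of $\mathfrak g_k$ whose Taylor expansions at $y_0$ begin in degree at least $j$. Its dimension is locally constant for $y_0$ outside a discrete set. Choose $y_0$ outside all these sets, and such that some field in $\mathfrak g_1$ has $\alpha(y_0)\neq0$. Translate $y_0$ to $0$.

The lowest Taylor terms of the elements of the $\mathfrak g_k$ span a bigraded Lie algebra. It has the same dimension as $\mathfrak g$ in each weight, its $\rho_2$ is no smaller, and it contains $\lambda\partial_y$.

It is also stable under $\operatorname{ad}\partial_y$. Indeed, a field with lowest term $X$ of degree $j$ extends to a smooth family in $\mathfrak g_k$ whose expansions at $y=\varepsilon$ begin in degree at least $j$. The $\varepsilon$-derivative of this family at $0$ is $-[\partial_y,X]$ plus higher terms.

Replace $\mathfrak g$ by this bigraded algebra. The map $\operatorname{ad}(\lambda\partial_y)$ sends the coefficients $(\alpha(y),\beta(y))$ to $(\alpha'-\beta,\beta')$. Its kernel has dimension at most $2$, so $\dim\mathfrak g_{k+1}\ge\dim\mathfrak g_k-2$. Together with (10), this gives:

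(∗) *If $\dim\mathfrak g_k\ge\nu k-O(1)$ along an infinite arithmetic progression, then $\nu\le2$.*

By (12) with $k=1$ and (∗), we have $\rho_1\le3$ and $\rho_2\le5$. If both are positive, then $\pi_3,\rho_3>0$. Adding the two inequalities (12) with $k=3$ then gives $\rho_1\le2$ and $\rho_2\le3$. In every case,
$$\rho_1+\rho_2\le5,\qquad\text{with equality only if }\rho_2\ge3. \tag{14}$$
This settles the case $\pi_1\le4$. It remains to show that $\pi_1\ge5$ implies $\pi_1=5$ and $\rho_2\le2$.

Assume $\pi_1\ge5$. By stability under $\operatorname{ad}\partial_y$, the algebra contains
$$X=\lambda y^3(y\partial_y+\kappa\lambda\partial_\lambda)$$
for some constant $\kappa$. By the same stability, a nonzero element of bidegree $(k,j)$ forces $\dim\mathfrak g_k\ge j+1$. So by (∗), some power of $\operatorname{ad}X$ kills any given bihomogeneous element of $\mathfrak g$.

On the constants in (13), $\operatorname{ad}X$ acts by
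$$(\alpha,\beta)\mapsto(j+\kappa k)(\alpha,\beta)-(3\alpha+\beta)(1,\kappa).$$
The eigenvalues are $j+\kappa k$ and $j+\kappa k-(\kappa+3)$, and one of them must vanish at some stage of the iteration. So if the bidegree $(1,j)$ occurs in $\mathfrak g$, then
$$i(\kappa+3)=3-j\qquad\text{for some integer }i\ge0 .$$
Taking $j=-1$ gives $0<\kappa+3\le4$. Then $j=4$ is impossible, so $\pi_1=5$.

Suppose finally that $\rho_2\ge3$. Then $Z_j=y^j\lambda^3\partial_\lambda$ lies in $\mathfrak g$ for $j=1,2$. With $X'=\frac14[\partial_y,X]$, equation (11) gives
$$[Z_1,X]-[Z_2,X']=(1-\kappa/4)\,y^4\lambda^4\partial_\lambda .$$
This is nonzero because $\kappa\le1$, so $\rho_3\ge5$. By (12) with $l=2$, both $\pi_5$ and $\rho_5$ are positive. By (12) with $l=3$, we get $\dim\mathfrak g_{5+3j}\ge8j$, contradicting (∗).

Hence $\rho_2\le2$, and (14) gives $\pi_1+\rho_1+\rho_2\le9$. ∎

## 6. Proof of Theorem C

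By analyticity, shrinking the domain of a formula does not change $d_N$. We may also adjoin $u$ to $b$, taking $\dot u$ as the new arbitrary function. After doing so, we may make $b$-dependent changes of $(x,y)$ and of the conformal factor.

### 6.1 If $dt$ is not null, then $e=0$

Restrict to an open set where $|dt|^2\ne0$. For two members with the same $b(0)$ and $u(0)$, the following holds with $k=2$:
$$\tilde g-g=t^kh+O(t^{k+1}),\qquad \tilde A-A=t^{k-1}\vartheta+O(t^k).$$

Suppose it holds for some $k\ge2$. Apply to $(\tilde g,\tilde A)$ a diffeomorphism $\mathrm{id}+t^{k+1}Y$ and a rescaling by $\exp(2t^k\varphi)$. This preserves the form of the two equations, and adds $2(k+1)\,dt\odot Y^\flat+2\varphi g$ to $h$. Since $dt$ is not null, we can make $h$ trace-free with $h(dt^\sharp,\cdot)=0$.

The Einstein–Weyl equation says that $\mathrm{Ric}^g_{ij}+\nabla^g_{(i}A_{j)}+A_iA_j$ is proportional to $g_{ij}$. The $t^{k-2}$ coefficient of the difference of the two equations says that
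$$-\tfrac k2|dt|^2h+dt\odot\vartheta$$
is proportional to $g$. Restricting to $\ker dt$ gives $h=0$, and then $\vartheta=0$. So the two equations hold with $k+1$ in place of $k$.

By induction, the two structures are isomorphic to every finite order. Hence $d_N$ is bounded.

### 6.2 The Lie algebra of a formula

From now on $dt$ is null, and we use the coordinates of Section 2. On a leaf, $L$ defines the ODE $x''=-n|_{\lambda=-x'}$. Replacing $x$ by a solution $\phi$ of $\phi_{xx}=n_2\phi_x$ with $\phi_x\neq0$ makes $n_2=0$.

We may thus assume that $c$ and $n=n_0+n_1\lambda$ have analytic coefficients on the product of an $(x,y)$-rectangle and a ball $B$.

Let $\mathfrak S$ be the set of analytic vector fields
$$X=v+\xi\partial_x+\zeta\partial_\lambda,\qquad [L,X]=0,$$
where $v$ is a vector field on $B$, and $\xi,\zeta$ are polynomials in $\lambda$ with coefficients depending on $(x,y,b)$. It is a Lie algebra and a module over the analytic functions on $B$. The commutation condition reads
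$$\zeta=-L\xi,\qquad L^2\xi-n_1L\xi+n_x\xi+v(n)=0. \tag{15}$$

Let $\mathcal U\subset\mathfrak S$ be the submodule defined by $\deg_\lambda\xi\le2$. Since $[L,M]=0$ for arbitrary $u$, the module $\mathcal U$ contains
$$X_0=v_0-c\,\partial_x+m\,\partial_\lambda\qquad\text{and}\qquad v_i\quad(i\ge1).$$

For $k\ge0$, let $\mathfrak S_k$ consist of the fields in $\mathfrak S$ with $\deg\xi,\deg\zeta\le k+1$. Put
$$\hat X=X+\lambda^{-1}\xi L=v+\lambda^{-1}\xi\,\partial_y+(\zeta+\lambda^{-1}n\xi)\partial_\lambda .$$
This is the unique field that is congruent to $X$ modulo $L$ and annihilates $x$. It follows that $X\mapsto\hat X$ preserves brackets. It also follows that $\hat X$ commutes with $\lambda^{-1}L$, because their bracket is a multiple of $L$ and annihilates $x$.

Give $\lambda$ weight $1$ and the other coordinates weight $0$. Then $X\in\mathfrak S_k$ exactly when all terms of $\hat X$ have weight at most $k$. For $k\ge1$, call the weight-$k$ part of $\hat X$ its *symbol*:
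$$\sigma_k(X)=\lambda^k(\alpha\partial_y+\beta\lambda\partial_\lambda).$$
The leading part of $\lambda^{-1}L$ is $-\partial_x$, so $\alpha$ and $\beta$ do not depend on $x$. Since $v$ has weight $0$,
$$\sigma_{k+l}[X,Y]=[\sigma_kX,\sigma_lY]\qquad(k,l\ge1).$$
For each fixed $b$, the values of the symbols therefore form a graded Lie algebra $\mathfrak g(b)$ of the kind considered in Section 5.

**The growth bound.** Fix $b$. By (15), the value at $b$ of an element of $\mathfrak S_d$ with $v(b)=0$ is determined by a solution of
$$L^2\xi-n_1L\xi+n_x\xi=0,\qquad \deg_\lambda\xi\le d+1 .$$
Expand $\xi$ in $(x,y)$ at a point of the rectangle, taken as origin. The lowest homogeneous part is a polynomial solution of $D^2\xi=0$. So the dimension of the solution space is at most that of the polynomial solutions of $D^2\xi=0$ with $\deg_\lambda\xi\le d+1$.

The polynomials killed by $D$ are the polynomials in $p=\lambda$ and $q=x+\lambda y$. Their degree in $\lambda$ equals their total degree in $(p,q)$. Counting the kernel and image of $D$ bounds the dimension by
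$$\binom{d+3}2+\binom{d+4}2=(d+3)^2 .$$
Elements with linearly independent symbols at $b$ have linearly independent values at $b$. Therefore
$$\sum_{k\le d}\dim\mathfrak g_k(b)\le(d+3)^2+\dim B,$$
which is (10).

Since $c_2\ne0$, either $X_0$ has a nonzero radial symbol of weight $2$, or it lies in $\mathfrak S_1$ and its symbol is not radial. So Lemma 2 applies at generic $b$.

**Consequence.** *There is a submodule $\mathcal N\subset\mathcal U$ with*
$$[\mathcal N,\mathcal U]\subset\mathcal U,\qquad r:=\operatorname{rank}(\mathcal U/\mathcal N)\le9. \tag{16}$$
Ranks are taken over the fraction field of the analytic functions on $B$. The rank of a module of fields or symbols equals the dimension of its space of values at generic $b$.

To prove (16), note that $\mathcal U$ consists of the elements of $\mathfrak S_2$ whose weight-$2$ symbol is radial. If every nonzero symbol in $\mathfrak S$ is radial of weight $2$, then $\mathcal U=\mathfrak S$. In that case take $\mathcal N=\mathcal U$, so $r=0$.

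Otherwise take $\mathcal N=\mathfrak S_0$. At generic $b$, Lemma 2 gives $r\le\dim\mathfrak g_1(b)+\rho_2\le9$. For $X\in\mathfrak S_0$, the weight-zero part of $\hat X$ has the form $v+\alpha\partial_y+\beta\lambda\partial_\lambda$. Its bracket with a radial field is radial, so $[\mathcal N,\mathcal U]\subset\mathcal U$.

### 6.3 Removing all but eight functions

Choose a basis $Y_1,\dots,Y_l$ of $\mathcal U$ over the fraction field, such that $Y_{r+1},\dots,Y_l$ is a basis of $\mathcal N$. Shrink $B$ so that $X_0$, the $v_i$ with $i\ge1$, and the brackets $[Y_j,Y_i]$ with $j>r$ have analytic coefficients in this basis.

A *path* consists of functions $w_1(t),\dots,w_l(t)$ and an integral curve $b(t)$ of the $B$-component of $\sum w_iY_i$. Write the $\partial_x$-component of $\sum w_iY_i$ along this curve as $-c$. We require $c_2\neq0$ at the chosen base point on $t=0$.

By Lemma 1 and (15), a path defines a Weyl structure whose distribution $\mathcal D$ is spanned by $L$ and $\partial_t+\sum w_iY_i$, restricted along $b(t)$. Every member of the formula arises from a path.

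For $k\ge1$ and any constant $\varepsilon$, the following two changes can be made modulo $t^{k+1}$, without altering $b(0)$ or the isomorphism class of the germ:

1. add $(k+1)\varepsilon t^kw(0)$ to the vector $w$;
2. add $(k+1)\varepsilon t^k$ to one component $w_j$ with $j>r$.

The first is the reparametrization $t\mapsto t+\varepsilon t^{k+1}$.

For the second we adapt the homotopy of Lie algebroid paths [2]. Introduce a variable $s$ and put
$$S=\partial_s+\varepsilon t^{k+1}Y_j,\qquad T=\partial_t+\sum_iW_i(s,t,b)Y_i .$$
By (16), the equation $[S,T]=0$ follows from a linear system of ODEs for the $W_i$ along the projection of $S$ to $(s,t,b)$-space. Solve this system for small $t$ and $0\le s\le1$, with $W_i=w_i(t)$ at $s=0$. Then
$$W_i=w_i+\delta_{ij}\,s(k+1)\varepsilon t^k+O(t^{k+1}).$$

The projections of $S$ and $T$ commute, so they have an integral surface $b(s,t)$ through the given curve. It satisfies $b(s,0)=b(0)$. Over this surface, $L$, $S$ and $T$ are commuting fields in the variables $(s,t,x,y,\lambda)$. Each slice $s=\mathrm{const}$ is a path.

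The $\partial_x$-components of $S$ and $T$ have degree at most $2$ in $\lambda$, and that of $T$ has degree exactly $2$. The $\partial_x$-component of $L$ is $-\lambda$. So there are unique functions $\phi,\psi$ of $(s,t,x,y)$ such that the $\partial_x$-component of
$$K=S-\phi T-\psi L$$
does not depend on $\lambda$. Then $K$ projects to $(s,t,x,y)$-space. Moreover $Ks=1$, and $K=\partial_s$ on $t=0$.

The flow of $K$ preserves the integrable distribution $\langle L,S,T\rangle$, and hence its intersection $\langle L,T\rangle$ with $\ker ds$. Its time-one map is defined near $t=0$ for bounded $\lambda$. By the remark after Lemma 1, it covers an isomorphism between the structures at $s=0$ and $s=1$. This isomorphism fixes the base point, which establishes the second change.

If $r>0$, then $\mathcal N=\mathfrak S_0$, whose elements do not contribute to $c_2$. Hence $w_i(0)\ne0$ for some $i\le r$. Apply the two changes successively for $k=1,2,\dots$. To any prescribed finite order, this makes $w_i$ and all the $w_j$ with $j>r$ constant. At most $r-1\le8$ components remain nonconstant. If $r=0$, all components can be made constant.

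The $N$-jet of the structure in normal coordinates depends smoothly on the base point, the tangent basis, $b(0)$, and the jet of $w$ of order $N+O(1)$. So the image of $J_N$ lies in finitely many smooth images of manifolds of dimension at most $8N+O(1)$. Therefore $d_N\le8N+O(1)$, and $e\le8$. ∎

Theorems B and C together show that the family of Theorem A has exactly eight essential functions, the largest number possible.

## References

1. É. Cartan, *Sur une classe d'espaces de Weyl*, Ann. Sci. École Norm. Sup. 60 (1943), 1–16.
2. M. Crainic, R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003), 575–620.
3. M. Dunajski, E. V. Ferapontov, B. Kruglikov, *On the Einstein–Weyl and conformal self-duality equations*, J. Math. Phys. 56 (2015), 083501.
4. M. Dunajski, W. Kryński, *Point invariants of third-order ODEs and hyper-CR Einstein–Weyl structures*, arXiv:1310.5704.
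5. M. Dunajski, L. J. Mason, P. Tod, *Einstein–Weyl geometry, the dKP equation and twistor theory*, J. Geom. Phys. 37 (2001), 63–93.
6. E. V. Ferapontov, B. Kruglikov, *Dispersionless integrable systems in 3D and Einstein–Weyl geometry*, J. Differential Geom. 97 (2014), 215–254.
7. B. Kruglikov, E. Schneider, *Differential invariants of Einstein–Weyl structures in 3D*, arXiv:1802.00702.
8. S. V. Manakov, P. M. Santini, *Solvable vector nonlinear Riemann problems, exact implicit solutions of dispersionless PDEs and wave breaking*, arXiv:1011.2619.
9. J. Merker, P. Nurowski, *New explicit Lorentzian Einstein–Weyl structures in 3-dimensions*, SIGMA 16 (2020), 056; arXiv:1906.10880.
10. P. J. Olver, *Equivalence, Invariants, and Symmetry*, Cambridge University Press, 1995.
11. R. S. Ward, *Einstein–Weyl spaces and SU(∞) Toda fields*, Classical Quantum Gravity 7 (1990), L95–L98.
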